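\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\sol}{\mathrm{Sol}_3}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Jenkins--Serrin theorem in $\sol$]{A proof of the Jenkins--Serrin theorem in $\sol$\\ by the length of level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

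\subjclass[2020]{Primary: 53A10; Secondary: 35J93, 53C42}
\keywords{Minimal surface, Killing graph, infinite boundary data, level curve, coarea formula}

\begin{abstract}
We give an elementary proof of Nguyen's Jenkins--Serrin type theorem for minimal Killing graphs in $\sol$, with ideal vertices, multiply connected domains and unbounded continuous data allowed. Existence follows from one oscillation estimate, obtained by measuring a level curve of an approximate solution. One explicit barrier controls all the boundary values. The proof needs no divergence sets or divergence lines, no curvature estimates and no Plateau problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Jenkins and Serrin \cite{JS66} determined when a plane domain bounded by segments and convex arcs carries a minimal graph with the values $\pm\infty$ on the segments and continuous values on the arcs. The answer is a finite list of inequalities for the polygons inscribed in the domain. The model case is Scherk's graph $\log\cos y-\log\cos x$ over a square.

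Their theorem was later extended to products $M^2\times\rr$, over bounded and unbounded domains (see \cite{NR02,CR10,MRR11,EM12}). Nguyen \cite{Ngu13} extended it to the space $\sol$, viewed as $\hh^2\times\rr$, $\hh^2=\{(x,y):y>0\}$, with the metric
\begin{equation}\label{metric}
\frac{dx^2+dy^2}{y^2}+y^2dt^2 .
\end{equation}
For graphs $t=u(x,y)$ in this space, the relevant segments, convexity and lengths are the Euclidean ones.

Let $\Omega\subset\hh^2$ be a Scherk domain, bounded by segments $A_i$, $B_i$ and convex arcs $C_i$, possibly with vertices on $\{y=0\}$. The Dirichlet problem asks for a minimal graph with the value $+\infty$ on the $A_i$, the value $-\infty$ on the $B_i$, and given continuous values on the $C_i$. For a polygonal domain $\Pcal$ inscribed in $\Omega$, let $\ell(\Pcal)$ be its perimeter, and let $a(\Pcal)$ and $b(\Pcal)$ be the total lengths of the $A_i$ and of the $B_i$ in $\partial\Pcal$. (Full definitions are in Section \ref{sec2}.) Our aim is a simple proof of the main theorem of \cite{Ngu13}, which is Theorem \ref{main} below.

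\begin{maintheorem}
Let $\Omega$ be a Scherk domain, with arbitrary continuous data on the open arcs $C_i$.
\begin{itemize}
\item[\rm (i)] Suppose there is at least one $C_i$. The Dirichlet problem is solvable if and only if $2a(\Pcal)<\ell(\Pcal)$ and $2b(\Pcal)<\ell(\Pcal)$ for all inscribed $\Pcal$. It has at most one solution.
\item[\rm (ii)] Suppose there is no $C_i$. The problem is solvable if and only if $a(\Omega)=b(\Omega)$ and the two inequalities hold for all inscribed $\Pcal\ne\Omega$. Any two solutions differ by a constant.
\end{itemize}
\end{maintheorem}

The earlier existence proofs known to us let a sequence of approximate solutions degenerate, and then describe how it does so. Nguyen follows \cite{JS66}. He proves a Harnack inequality, a monotone convergence theorem and a structure theorem for the divergence set, and then treats four cases in turn. His barriers come from the Meeks--Yau theorem and from least area annuli, and his flux formula from Schoen's curvature estimate. Del Prete, Manzano and Nelli \cite{DMN23} treat relatively compact domains in all Killing submersions. They use the Plateau problem, curvature estimates and Mazet's divergence lines \cite{Maz04}. Eichmair and Metzger \cite{EM12} work in products with limits of almost minimizing boundaries. The Euclidean approach of Massari and Giusti uses generalized solutions and the regularity theory for sets of least perimeter (see \cite{Giu80} and \cite[Chapter 16]{Giu84}).

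We bound the approximate solutions directly. Let $u_n$ solve the problem with the data truncated at $\pm n$, and put $A=\bigcup A_i$, $B=\bigcup B_i$. If $u_n$ oscillates a lot near a point, the coarea formula and the divergence theorem give a level curve which passes near that point, is homologous to $A$ (or to $B$), and is hardly longer. But the polygon inequalities say that the shortest curves in this homology class lie in the closure of $A\cup B$. So the oscillation is locally bounded elsewhere. This one argument covers both signs, unbounded data and ideal vertices.

Several ingredients are borrowed. Reading the polygon inequalities as a statement about the minimizers of a perimeter functional is the point of view of Massari and Giusti, and theirs is the work closest to ours. The necessity and uniqueness proofs are versions of the flux and truncation arguments of \cite{JS66}, and our barrier imitates Scherk's formula. The results of Section \ref{sec3} are known \cite{DHL08,DLR12,Ngu13}. We include short proofs of them, so that we quote only textbook material and nothing from \cite{Ngu13}. What we add is the oscillation estimate of Section \ref{sec5} and the elementary treatment of the boundary in Section \ref{sec4}.

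Section \ref{sec2} fixes the notation, and Section \ref{sec3} solves the equation on discs. Section \ref{sec4} contains the barrier and the flux formula, and Section \ref{sec5} the oscillation estimate. The theorem is proved in Section \ref{sec6}.

\tableofcontents

\section{Preliminaries}\label{sec2}

In the $(x,y)$-plane, the gradient $D$, the divergence, integrals, lengths $|\cdot|$ and open discs $\Dbb_r(p)$ are Euclidean. Closures and boundaries are taken in $\rr^2$. We write $[s]_\alpha^\beta=\min\{\max\{s,\alpha\},\beta\}$.

\subsection{The minimal surface equation}
Put
\[
m=y^{-2},\qquad W=\sqrt{m^2+|Du|^2},\qquad X_u=\frac{Du}{W},
\]
so that $|X_u|<1$. In the metric \eqref{metric} the graph of $u$ has area element $W\,dx\,dy$. It is therefore minimal if and only if $\Div X_u=0$, and we then call $u\in C^2$ a \emph{minimal solution}. In any Cartesian coordinates $(s,h)$,
\begin{equation}\label{Q}
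Qu:=W^3\Div X_u=(m^2+u_h^2)u_{ss}-2u_su_hu_{sh}+(m^2+u_s^2)u_{hh}-m\,Dm\cdot Du .
\end{equation}
Note that $Q(c\pm u)=\pm Qu$ for constants $c$.

Two inequalities will be used throughout. Since $\xi\mapsto\sqrt{m^2+|\xi|^2}$ is strictly convex,
\begin{equation}\label{mono}
(X_u-X_v)\cdot(Du-Dv)\ge0,\quad\text{with equality only where }Du=Dv.
\end{equation}
Since $(1-|X_u|)|Du|\le W-|Du|\le m$, every vector $Z$ with $|Z|\le1$ satisfies
\begin{equation}\label{key}
(Z-X_u)\cdot Du\le(1-|X_u|)\,|Du|\le m .
\end{equation}

We quote two facts from elliptic theory. Here $\Dbb$ is a disc with $\overline\Dbb\subset\hh^2$, and $0<\alpha<1$.
\begin{itemize}
\item[(E1)] Minimal solutions are smooth. A $C^1$ bound for a minimal solution $u$ on $\Dbb$ gives a $C^{2,\alpha}$ bound on compact subsets. If $u\in C^{2,\alpha}(\overline\Dbb)$ and $u|_{\partial\Dbb}$ is bounded in $C^3$, it gives a $C^{2,\alpha}$ bound on $\overline\Dbb$ \cite[Theorems 13.1, 13.2, 6.2, 6.6, 6.17]{GT01}.
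\item[(E2)] A uniformly elliptic operator $a^{ij}D_{ij}+b^iD_i$ with coefficients in $C^\alpha(\overline\Dbb)$ maps $\{v\in C^{2,\alpha}(\overline\Dbb):v|_{\partial\Dbb}=0\}$ isomorphically onto $C^\alpha(\overline\Dbb)$ \cite[Theorem 6.14]{GT01}.
\end{itemize}

\subsection{Scherk domains}

\begin{definition}
A \emph{Scherk domain} is a connected open set $\Omega\subset\hh^2$, bounded in $\rr^2$, whose boundary is the disjoint union of finitely many open arcs $A_i,B_i,C_i\subset\hh^2$ (the \emph{edges}) and the set $V$ of their endpoints (the \emph{vertices}). The $A_i$ and $B_i$ are segments. Every edge is convex towards $\Omega$: near each of its points, in suitable Cartesian coordinates, $\Omega$ is the region above the graph of a convex function.
\end{definition}

Vertices may lie on $\{y=0\}$; these are the removable ideal vertices of \cite{Ngu13}. The domain may have holes, and more than two edges may end at a vertex. In \cite{Ngu13} two $A_i$, or two $B_i$, are not allowed to meet at a convex corner. We shall not need this assumption.

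Let $A,B,C$ be the unions of the $A_i$, the $B_i$ and the $C_i$, and let $f:C\to\rr$ be continuous, not necessarily bounded. A \emph{solution of the Dirichlet problem} is a minimal solution on $\Omega$ with limit $+\infty$ at each point of $A$, limit $-\infty$ at each point of $B$, and limit $f(p)$ at each $p\in C$.

A \emph{chord} is an open segment in $\overline\Omega\setminus V$ with endpoints in $V$. By convexity of the edges, its intersection with $\partial\Omega$ is open and closed in it. Hence \emph{a chord either lies in $\Omega$ or is an edge}.

An \emph{inscribed polygonal domain} is a connected open set $\Pcal\subset\Omega$ bounded by disjoint chords (its \emph{sides}) and their endpoints. We require $\Pcal$ to lie on only one side of each. Allowing slits would not change the theorem, since a slit increases $\ell$ and leaves $a$ and $b$ unchanged. The conditions in the two parts of the theorem can be written together as
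\begin{equation}\label{JS}
\begin{cases}
2a(\Pcal)=2b(\Pcal)=\ell(\Pcal)&\text{if $\Pcal=\Omega$ and $C=\emptyset$,}\\
2a(\Pcal)<\ell(\Pcal),\quad 2b(\Pcal)<\ell(\Pcal)&\text{for every other inscribed $\Pcal$.}
\end{cases}
\end{equation}

\section{Maximum principle, Gradient estimate and Existence on discs}\label{sec3}

\subsection{Maximum principle}

\begin{proposition}[Maximum principle]\label{MP}
Let $U\subset\hh^2$ be open and bounded in $\rr^2$. If $v,w\in C^2(U)$ satisfy $Qv\ge0\ge Qw$, and $\limsup(v-w)\le0$ at each point of $\partial U$, then $v\le w$ in $U$.
\end{proposition}

\begin{proof}
For $\tau>0$ the function $\theta=(v-w-\tau)_+$ has compact support in $U$, so $\int(X_v-X_w)\cdot D\theta\le0$. By \eqref{mono}, $D\theta=0$ almost everywhere, and hence $\theta=0$.
\end{proof}

\subsection{Gradient estimate}
Fix a disc $\Dbb=\Dbb_r(p)$ with $\overline\Dbb\subset\hh^2$. We use the method of Korevaar \cite{Kor86}; compare \cite{Spr07}.

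\begin{proposition}[Gradient estimate]\label{grad}
Let $u\in C^2(\overline\Dbb)$ be a minimal solution with $|u|\le M$. Then, for some $c=c(\Dbb,M)$,
\[
\sup_{\Dbb_{r/2}(p)}|Du|\le c,\qquad \sup_{\Dbb}|Du|\le c\Big(1+\sup_{\partial\Dbb}|Du|\Big).
\]
\end{proposition}

\begin{proof}
We work in the metric \eqref{metric} on the graph $\Sigma$ of $u$, with upward unit normal $N$. The field $\partial_t$ is Killing, of length $y$, and $\Ric\ge-2$. So $\Theta=\langle N,\partial_t\rangle=1/(yW)$ satisfies the Jacobi equation
\[
\Delta_\Sigma\Theta=-\big(|\mathrm{II}|^2+\Ric(N,N)\big)\Theta\le2\Theta .
\]
Let $\varphi=t+\psi(x,y)$ with $\psi\in C^\infty(\overline\Dbb)$. Since $\Sigma$ is minimal, $\Delta_\Sigma\varphi$ is the tangential trace of the ambient Hessian. Thus $|\Delta_\Sigma\varphi|$ and $|N\varphi|$ are at most some $c_1=c_1(\Dbb,M,\psi)$.

Suppose $F=(e^{K\varphi}-1)/\Theta$ has a positive interior maximum $\mu$. At that point $e^{K\varphi}-1-\mu\Theta$ has the maximum $0$, so
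\[
e^{K\varphi}\big(K^2|\nabla_\Sigma\varphi|^2-c_1K\big)\le2\mu\Theta\le2e^{K\varphi}.
\]
For large $K=K(\Dbb,c_1)$ this gives $y|\nabla_\Sigma\varphi|\le\frac12$. Then $1=\partial_t\varphi\le y|\nabla_\Sigma\varphi|+c_1\Theta$ gives $\Theta\ge1/(2c_1)$ at that point, which bounds $\mu$. Hence $F\le\max\{c_2,\max_{\partial\Sigma}F\}$ with $c_2=c_2(\Dbb,M,\psi)>0$.

For the first estimate take $\psi=M+1$ on $\Dbb_{r/2}(p)$ and $\psi=-M$ on $\partial\Dbb$. For the second take $\psi\equiv M+1$.
\end{proof}

The first estimate and (E1) give \emph{compactness}: a locally uniformly bounded sequence of minimal solutions has a subsequence converging locally uniformly to a minimal solution.

\subsection{Existence on discs}

\begin{proposition}\label{disc}
Every $g\in C^0(\partial\Dbb)$ extends continuously to a minimal solution on $\Dbb$.
\end{proposition}

\begin{proof}
First let $g\in C^\infty(\overline\Dbb)$. Consider the set of $\tau\in[0,1]$ for which there is a minimal solution $u\in C^{2,\alpha}(\overline\Dbb)$ with boundary values $\tau g$. It contains $0$, and it is open by (E2) and the implicit function theorem.

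The matrix of second order coefficients in \eqref{Q} is positive definite, with trace $2m^2+|Du|^2\ge m|Du|$. So for $K\ge\sup_\Dbb(|D^2g|+|Dm|)$ the functions
\[
w_\pm(z)=\tau g(z)\pm\tfrac K2\big(r^2-|z-p|^2\big)
\]
satisfy $Qw_-\ge0\ge Qw_+$, and therefore $w_-\le u\le w_+$. This bounds $u$ on $\Dbb$ and $Du$ on $\partial\Dbb$. By Proposition \ref{grad} and (E1) our set is closed, so it contains $1$.

For continuous $g$, approximate it uniformly by smooth data. The solutions converge uniformly by the maximum principle, and the limit is a minimal solution by compactness.
\end{proof}

\section{A local Scherk barrier and Flux formula}\label{sec4}

From now on $\Omega$ is a Scherk domain.

\subsection{A local Scherk barrier}
Let $p$ be a point of an edge. Choose Cartesian coordinates $(s,h)$ centered at $p$ such that $\Omega\subset\{h>0\}$ near $p$.

\begin{lemma}[Barrier]\label{barrier}
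There are arbitrarily small rectangles $R=\{|s|<r,\ 0<h<\delta\}$ with the following property. For every $M$ there is a continuous $w:\overline R\to[0,+\infty]$, smooth in $R$, such that
\[
Qw\le0\text{ in }R,\qquad w(p)=0,\qquad w=+\infty\text{ for }|s|=r,\qquad w\ge M\text{ for }h=\delta .
\]
\end{lemma}

\begin{proof}
Fix a small $r$, put $\lambda=\pi/(2r)$, and let
\[
w=-\log\cos(\lambda s)+\frac1K\log\Big(1+\frac h\eps\Big),\qquad 0<\eps\le\delta:=\min\Big\{r,\frac1{2K}\Big\}.
\]
In $R$ we have $w_{ss}=\lambda^2+w_s^2$, $w_{sh}=0$, $w_{hh}=-Kw_h^2$ and $w_h\ge1$. Hence
\begin{align*}
Qw&=(m^2+w_h^2)(\lambda^2+w_s^2)-K(m^2+w_s^2)w_h^2-m\,Dm\cdot Dw\\
&\le(c_1-c_2K)(1+w_s^2)w_h^2,
\end{align*}
where $c_1,c_2>0$ depend only on $p$ and $r$. Take $K=c_1/c_2$, which fixes $R$. Given $M$, take $\eps$ small.
\end{proof}

We always take $R$ so small that $\overline R$ meets $\partial\Omega$ only in the edge of $p$, and its base $\{h=0\}$ misses $\Omega$. Note that $\Omega\cap R$ contains all points of $\Omega$ close to $p$.

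\begin{lemma}[Boundary values]\label{BV}
Let $v_n$ be minimal solutions on $\Omega$, continuous up to an edge $\sigma$, and converging locally uniformly in $\Omega$ to $u$. Suppose that $v_n\to g$ locally uniformly on $\sigma$, where $g$ is continuous or identically $\pm\infty$. Suppose also that $\sigma$ is a segment, or that the $v_n$ are locally uniformly bounded on $\Omega\cup\sigma$. Then $u$ has limit $g(p)$ at each $p\in\sigma$.
\end{lemma}

\begin{proof}
Let $c<g(p)$ be real. Choose $R$ so small that $v_n\ge c$ on $\sigma\cap\overline R$ for large $n$, and that the $v_n$ are uniformly bounded on the part of the top side of $R$ that lies in $\Omega$. This is possible in both cases, because for a segment $\sigma$ the top side is a compact subset of $\Omega$. For large $M$, independent of $n$, the maximum principle gives $v_n\ge c-w$ in $\Omega\cap R$. So $u\ge c-w$ there, and $\liminf_{z\to p}u(z)\ge c$. Now apply the same argument to $-v_n$.
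\end{proof}

\begin{proposition}[Bounded data]\label{perron}
Let $g:\partial\Omega\setminus V\to[-n,n]$ be continuous. Then $g$ has a continuous extension $u:\overline\Omega\setminus V\to[-n,n]$ which is a minimal solution on $\Omega$.
\end{proposition}

\begin{proof}
We use Perron's method. Call $v\in C^0(\Omega)$ a subsolution if, for every open $U\subset\Omega$ and every $w\in C^2(U)$ with $Qw\le0$ and $\limsup(v-w)\le0$ on $\partial U$, we have $v\le w$ in $U$. Let $\Scal$ be the set of subsolutions with $|v|\le n$ and $\limsup v\le g$ on $\partial\Omega\setminus V$. It contains $-n$ and is closed under finite maxima. It is also closed under \emph{lifting}, that is, replacing $v$ on a disc $\Dbb\Subset\Omega$ by the minimal solution with the same boundary values. Indeed, the lift is at least $v$; so one compares $w$ first with $v$ on $U$, and then with the lift on $U\cap\Dbb$.

Put $u=\sup_{v\in\Scal}v$. Given $\Dbb\Subset\Omega$, choose an increasing sequence in $\Scal$ converging to $u$ on a countable dense subset of $\Dbb$. By compactness, the lifts converge in $\Dbb$ to a minimal solution $\tilde u\le u$, equal to $u$ on that subset. By continuity, $v\le\tilde u$ in $\Dbb$ for all $v\in\Scal$. Thus $u=\tilde u$ is a minimal solution.

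Let $p\in\partial\Omega\setminus V$ and $\tau>0$. Take $R$ so small that $|g-g(p)|<\tau$ on $\partial\Omega\cap\overline R$, and take the barrier $w$ with $M=2n$. Every $v\in\Scal$ is at most $g(p)+\tau+w$ on $\Omega\cap R$. The function $\max\{-n,\,g(p)-\tau-w\}$, extended by $-n$ outside $R$, belongs to $\Scal$ by the maximum principle. So $|u-g(p)|\le\tau+w$ on $\Omega\cap R$, and $u$ has limit $g(p)$ at $p$.
\end{proof}

\subsection{Flux formula}

\begin{lemma}[Flux]\label{flux}
Let $u$ be a minimal solution on $\Omega$, and let $\sigma$ be a straight edge with outer unit normal $\nu$. For a compact segment $I\subset\sigma$ and small $h>0$, put $I_h=I-h\nu$.
\begin{itemize}
\item[\rm (i)] If $u$ tends to $+\infty$ on $\sigma$, then $\lim_{h\to0}\int_{I_h}(1-X_u\cdot\nu)=0$ for every $I$.
\item[\rm (ii)] If $u$ has finite continuous values on $\sigma$, then $\liminf_{h\to0}\int_{I_h}(1-X_u\cdot\nu)>0$ for some $I$.
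\end{itemize}
\end{lemma}

\begin{proof}
Let $H_h$ be the half-plane with outer normal $\nu$ whose boundary contains $I_h$.

(i) Let $\zeta\ge0$ be a smooth function equal to $1$ near $I$ and supported close to $I$, and let $\theta=[u-k]_0^1$. The field $Y=\nu-X_u$ is divergence free and satisfies $Y\cdot\nu\ge0$. By \eqref{key}, $Y\cdot Du\le m$. For fixed $k$ and small $h$ we have $\zeta\theta=1$ on $I_h$, so
\[
\int_{I_h}Y\cdot\nu\le\int_{\partial H_h}\zeta\theta\,Y\cdot\nu=\int_{H_h}Y\cdot D(\zeta\theta)\le\int_{\{u>k\}}\big(2|D\zeta|+m\zeta\big).
\]
The last integral tends to $0$ as $k\to\infty$.

(ii) Take a rectangle $R\subset\Omega$ at a point $p\in\sigma$, as in Lemma \ref{barrier}, and let $I$ be its base. Put $v=u(p)+1-w$ and $\theta=(v-u)_+$. The function $\theta$ is bounded and is positive near $p$. For large $M$ it vanishes near the top and the lateral sides of $R$. Since $\Div X_v\ge0$ and $X_v\cdot\nu\le1$,
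\[
\int_{R\cap H_h}(X_v-X_u)\cdot D\theta\le\int_{I_h}\theta\,(X_v-X_u)\cdot\nu\le\sup\theta\int_{I_h}(1-X_u\cdot\nu).
\]
As $\theta$ is not constant, \eqref{mono} shows that the left side increases to a positive limit as $h\to0$.
\end{proof}

\section{Shortest fences and Oscillation estimate}\label{sec5}

\subsection{Shortest fences}
We count curves modulo $2$. The \emph{index} of a cycle about a point $z$ not on it is its class in $H_1(\rr^2\setminus\{z\};\mathbb Z/2)$, that is, its winding number modulo $2$.

\begin{definition}
A \emph{fence} is a finite family $\Gamma$ of rectifiable paths in $\overline\Omega$, each closed or with both ends in $V$, such that $\Gamma+\sum_i\overline{A_i}$ is a cycle modulo $2$ with index $0$ about every point outside $\overline\Omega$. Its length $|\Gamma|$ is the sum of the lengths of its paths.
\end{definition}

For example, the $\overline{A_i}$ form a fence of length $|A|$.

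\begin{lemma}\label{AA}
Let $\Gamma_k$ be fences of bounded length, and let $\rho>0$ be small. Delete from each $\Gamma_k$ the paths shorter than $\rho$. Then a subsequence converges uniformly, path by path, to a fence of length at most $\liminf|\Gamma_k|$.
\end{lemma}

\begin{proof}
The set $\rr^2\setminus\overline\Omega$ has finitely many components, since each of them borders a whole edge. Let $\rho$ be less than their diameters and less than the distances between vertices. A path shorter than $\rho$ is then closed and cannot wind around any of these components, so deleting it leaves a fence. The number of remaining paths is bounded. Parametrize them on $[0,1]$ with constant speed and apply the Arzel\`a--Ascoli theorem. Under uniform convergence, indices are preserved and length is lower semicontinuous.
\end{proof}

\begin{proposition}[Shortest fences]\label{fence}
Assume \eqref{JS}. If $\Gamma$ is a fence with $|\Gamma|\le|A|$, then its nonconstant paths lie in $\overline{A\cup B}$.
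\end{proposition}

\begin{proof}
By Lemma \ref{AA} there is a shortest fence. It suffices to prove that every shortest fence $\Gamma$, with its constant paths removed, has length $|A|$ and lies in $\overline{A\cup B}$.

Each point of $\overline\Omega\setminus V$ has a convex neighborhood in $\overline\Omega$, and replacing a subpath in it by a segment gives another fence. So \emph{the paths of a shortest fence are straight away from $V$}. Cutting them at the vertices, we may regard $\Gamma$ as a finite family of chords. No chord occurs twice, since we could delete both copies. No two chords $pq$ and $p'q'$ cross at a point $z$, since replacing them by $pzp'$ and $qzq'$ would give a shortest fence with a corner at $z$.

The cycle $G=\Gamma+\sum_i\overline{A_i}$ therefore consists, after cancellation, of disjoint chords and their endpoints. Its index changes across each of them. The points of index $1$ form an open subset of $\overline\Omega$, hence of $\Omega$. The components $\Pcal_j$ of this set are inscribed polygonal domains, and each chord of $G$ is a side of exactly one of them. Since $\Gamma$ is the symmetric difference of $G$ and $A$,
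\[
|A|\ge|\Gamma|=|A|+|G|-2|G\cap A|=|A|+\sum_j\big(\ell(\Pcal_j)-2a(\Pcal_j)\big).
\]
By \eqref{JS}, equality holds and there are only two possibilities. Either there is no $\Pcal_j$, and $\Gamma$ consists of the $A_i$. Or $C=\emptyset$ and $\Pcal_1=\Omega$, and $\Gamma$ consists of the $B_i$.
\end{proof}

\subsection{Oscillation estimate}
By Proposition \ref{perron} there are minimal solutions $u_n$ on $\Omega$, continuous on $\overline\Omega\setminus V$, with
\begin{equation}\label{un}
|u_n|\le n,\qquad u_n|_A=n,\qquad u_n|_B=-n,\qquad u_n|_C=[f]_{-n}^n .
\end{equation}

\begin{theorem}[Oscillation estimate]\label{osc}
Assume \eqref{JS}. Every $p\in\Omega\cup C$ has a neighborhood in $\overline\Omega$ on which the oscillation of $u_n$ is bounded independently of $n$.
\end{theorem}

\begin{proof}
Suppose this fails at $p$. Fix $r$ such that $U=\overline\Omega\cap\overline{\Dbb}_r(p)$ is convex and contains no vertex. Let $\eps<r/2$ be so small that the discs $\overline\Dbb_\eps(q)$, $q\in V$, are disjoint, miss $U$, and meet $A$ only along radii. Put
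\[
\Omega_\eps=\overline\Omega\setminus\bigcup_{q\in V}\Dbb_\eps(q).
\]
This is a compact subset of $\hh^2$. So $\int_{\Omega_\eps}m$ is finite, and $|f|\le M$ on $C\cap\Omega_\eps$ for some $M=M(\eps)\ge0$.

\smallskip
\emph{Step 1: choice of a level.}
The sets $u_n(\overline\Omega\cap\Dbb_\eps(p))$ are intervals whose lengths are unbounded. So for some $n$ this set contains an open interval $J$ with
\[
\eps|J|>\int_{\Omega_\eps}m,\qquad\text{and}\qquad J\subset(M,n)\ \text{ or }\ J\subset(-n,-M).
\]
One of the two inclusions occurs for a sequence $\eps\to0$. By the symmetry $(u_n,f,A,B)\mapsto(-u_n,-f,B,A)$ we may assume it is the first.

Write $u=u_n$. For $t\in J$ the level set $L_t=\{z\in\Omega_\eps:u(z)=t\}$ is a compact subset of $\Omega$, and it meets $\Dbb_\eps(p)$. The coarea formula and \eqref{key} give
\[
\int_J\Big(\int_{L_t}(1-|X_u|)\Big)dt\le\int_{\Omega\cap\Omega_\eps}(1-|X_u|)\,|Du|\le\int_{\Omega_\eps}m<\eps|J| .
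\]
By Sard's theorem we can thus choose $t\in J$, a regular value both of $u$ and of its restrictions to the sets $\Omega\cap\partial\Dbb_\eps(q)$, such that
\begin{equation}\label{level}
|L_t|\le\eps+\int_{L_t}|X_u| .
\end{equation}

\smallskip
\emph{Step 2: the level curve is short.}
The compact set $E=\{z\in\Omega_\eps:u(z)\ge t\}$ misses $B\cup C$ and contains a neighborhood of $A\cap\Omega_\eps$ in $\Omega_\eps$. Its boundary is a finite union of piecewise smooth Jordan curves. They are made of $L_t$, the segments $A_i\cap\Omega_\eps$, and arcs of the circles $\partial\Dbb_\eps(q)$. These arcs have total length $O(\eps)$, where the implied constants depend only on $\Omega$.

Along $L_t$ the outer normal of $E$ is $-Du/|Du|$, so the normal component of $X_u$ is $-|X_u|$. Apply the divergence theorem to $X_u$ on $E$, with the sides on $A$ moved slightly inwards. Since $|X_u|<1$, we get $\int_{L_t}|X_u|\le|A|+O(\eps)$. By \eqref{level},
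\[
|L_t|\le|A|+O(\eps).
\]

\smallskip
\emph{Step 3: a short fence through $p$.}
Remove the segments $A_i\cap\Omega_\eps$ from $\partial E$, and join each free end to its vertex along $A_i$. The resulting family $\Gamma_\eps$ satisfies $\Gamma_\eps+\sum_i\overline{A_i}=\partial E$ modulo $2$. So it is a fence, and $|\Gamma_\eps|\le|A|+O(\eps)$.

One of its paths meets $\Dbb_\eps(p)$. If this path stayed in $U$, it would be a Jordan curve in $L_t$ enclosing a subset of $\Omega$. The maximum principle would give $u\equiv t$ inside, although $t$ is a regular value. So the path leaves $U$, and its diameter is at least $r/2$.

Let $\eps\to0$ and apply Lemma \ref{AA} with $\rho<r/2$. We obtain a fence of length at most $|A|$ with a nonconstant path through $p$. Since $p\notin\overline{A\cup B}$, this contradicts Proposition \ref{fence}.
\end{proof}

\section{Jenkins--Serrin type theorem}\label{sec6}

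We now prove the theorem of the introduction, in the following form.

\begin{theorem}\label{main}
Let $\Omega$ be a Scherk domain and let $f:C\to\rr$ be continuous. The Dirichlet problem has a solution if and only if \eqref{JS} holds. Two solutions differ by a constant, which is zero if $C\ne\emptyset$.
\end{theorem}

\begin{proof}
\emph{Necessity.}
Let $u$ be a solution and let $\Pcal$ be inscribed in $\Omega$. For small $h>0$, the set $\{z\in\Pcal:\dist(z,\partial\Pcal)>h\}$ is bounded by segments $\sigma_h$ parallel to the sides $\sigma$ of $\Pcal$, and by circular arcs of total length $O(h)$. The ends of $\sigma_h$ are within $O(h)$ of those of $\sigma$. The flux of $X_u$ out of this set is zero. So, with $\nu$ the outer normal,
\[
\ell(\Pcal)=\sum_\sigma\int_{\sigma_h}(1+X_u\cdot\nu)+O(h).
\]
The integrands lie between $0$ and $2$. Let $h\to0$ and apply Lemma \ref{flux} to $u$ and to $-u$. The term of a side $A_i$ tends to $2|A_i|$, and the term of a side $B_i$ tends to $0$. The term of a side $C_i$ has a positive lower limit. So does the term of a side lying in $\Omega$, since $X_u$ is continuous there and $|X_u|<1$.

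Hence $\ell(\Pcal)>2a(\Pcal)$, unless every side is an $A_i$ or a $B_i$, in which case $\ell(\Pcal)=2a(\Pcal)$. As $\Omega$ is connected, this case occurs exactly when $\Pcal=\Omega$ and $C=\emptyset$. Replacing $u$ by $-u$ gives the same statement for $b(\Pcal)$. This proves \eqref{JS}.

\medskip
\emph{Sufficiency.}
Assume \eqref{JS} and take $u_n$ as in \eqref{un}. Since $\Omega\cup C$ is connected, Theorem \ref{osc} shows that $u_n-u_n(p_0)$ is locally uniformly bounded on $\Omega\cup C$, for any point $p_0$ of this set.

If $C\ne\emptyset$, take $p_0\in C$. Then $|u_n(p_0)|\le|f(p_0)|$, so the $u_n$ themselves are locally uniformly bounded on $\Omega\cup C$. A subsequence converges in $\Omega$ to a minimal solution, which has the required boundary values by Lemma \ref{BV}.

If $C=\emptyset$, pass to a subsequence along which $u_n-u_n(p_0)$ converges to a minimal solution $u$, and
\[
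n-u_n(p_0)\to\alpha\in[0,+\infty],\qquad -n-u_n(p_0)\to\beta\in[-\infty,0].
\]
At least one of $\alpha,\beta$ is infinite. By Lemma \ref{BV}, $u$ has the value $\alpha$ on $A$ and $\beta$ on $B$. Both sets are nonempty, because $|A|=|B|$. If $\alpha$ were finite, we could relabel the $A_i$ as edges $C_i$ with the data $\alpha$. The necessity part would then give $2b(\Omega)<\ell(\Omega)$, contrary to \eqref{JS}. So $\alpha=+\infty$, and likewise $\beta=-\infty$.

\medskip
\emph{Uniqueness.}
Let $u,v$ be two solutions and put $Y=X_u-X_v$. For $\tau,\eps,k>0$ define
\[
\theta=[u-v-\tau]_0^1,\qquad \eta=\big[\eps^{-1}\dist(\cdot,V)-1\big]_0^1,\qquad \chi=[k+1-v]_0^1\,[k+1+u]_0^1 .
\]
These functions vanish near $C$, near $V$ and near $A\cup B$ respectively. Their product has compact support in $\Omega$, so $\int_\Omega Y\cdot D(\theta\eta\chi)=0$. By \eqref{key}, $Y\cdot Dv\le m$ and $-Y\cdot Du\le m$. Therefore
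\[
\int_\Omega\eta\chi\,Y\cdot D\theta\le2\int_\Omega|D\eta|+\int_{\{v>k\}}\eta m+\int_{\{u<-k\}}\eta m .
\]
The integrand on the left is nonnegative by \eqref{mono}. The function $\eta m$ is bounded on $\Omega$, and $\int_\Omega|D\eta|=O(\eps)$. Letting $k\to\infty$ and then $\eps\to0$, we find $Y\cdot D\theta=0$ almost everywhere. So $Du=Dv$ on $\{\tau<u-v<\tau+1\}$.

Since $\tau>0$ is arbitrary and $u,v$ can be exchanged, $Du=Dv$ wherever $u\ne v$. Thus $(u-v)^2$ has zero gradient, and $u-v$ is constant. If $C\ne\emptyset$, the boundary values on $C$ force the constant to be zero.
\end{proof}

\begin{remark}
The proof works for any smooth positive function $m$ on $\hh^2$, that is, for the metric $m(dx^2+dy^2)+m^{-1}dt^2$. Only the proof of Proposition \ref{grad} changes: $y$ becomes $m^{-1/2}$, and $-2$ becomes a local lower bound for the Ricci curvature. The case $m=1$ is the theorem of \cite{JS66}.
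\end{remark}

\begin{thebibliography}{DMN23}

\bibitem[CR10]{CR10} P. Collin and H. Rosenberg, \emph{Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. (2) \textbf{172} (2010), 1879--1906.

\bibitem[DHL08]{DHL08} M. Dajczer, P. Hinojosa and J. H. de Lira, \emph{Killing graphs with prescribed mean curvature}, Calc. Var. Partial Differential Equations \textbf{33} (2008), 231--248.

\bibitem[DLR12]{DLR12} M. Dajczer, J. H. de Lira and J. Ripoll, \emph{An interior gradient estimate for the mean curvature equation of Killing graphs and applications}, arXiv:1206.2900.

\bibitem[DMN23]{DMN23} A. Del Prete, J. M. Manzano and B. Nelli, \emph{The Jenkins--Serrin problem in 3-manifolds with a Killing vector field}, arXiv:2306.12195.

\bibitem[EM12]{EM12} M. Eichmair and J. Metzger, \emph{Jenkins--Serrin-type results for the Jang equation}, arXiv:1205.4301.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

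\bibitem[Giu80]{Giu80} E. Giusti, \emph{Generalized solutions for the mean curvature equation}, Pacific J. Math. \textbf{88} (1980), 297--321.

\bibitem[Giu84]{Giu84} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Monographs in Mathematics 80, Birkh\"auser, 1984.

\bibitem[JS66]{JS66} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem[Kor86]{Kor86} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45} (1986), Part 2, 81--89.

\bibitem[Maz04]{Maz04} L. Mazet, \emph{The Dirichlet problem for the minimal surfaces equation and the Plateau problem at infinity}, J. Inst. Math. Jussieu \textbf{3} (2004), 397--420.

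\bibitem[MRR11]{MRR11} L. Mazet, M. M. Rodr\'iguez and H. Rosenberg, \emph{The Dirichlet problem for the minimal surface equation, with possible infinite boundary data, over domains in a Riemannian surface}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 985--1023.

\bibitem[NR02]{NR02} B. Nelli and H. Rosenberg, \emph{Minimal surfaces in $\hh^2\times\rr$}, Bull. Braz. Math. Soc. \textbf{33} (2002), 263--292.

\bibitem[Ngu13]{Ngu13} M. H. Nguyen, \emph{The Dirichlet problem for the minimal surface equation in $\sol$, with possible infinite boundary data}, arXiv:1312.6194.

\bibitem[Spr07]{Spr07} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\rr$}, Pure Appl. Math. Q. \textbf{3} (2007), 785--800.

\end{thebibliography}

\end{document}
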